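# Information Theoretic Limits of State Cancellation in Gaussian Interference Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the two-user Gaussian interference channel (IC) whose receivers are corrupted by two correlated states, known noncausally to both transmitters and to neither receiver. Earlier work gave sufficient conditions under which such states cost no rate. We prove that Costa's dirty paper theorem fails for this channel, and we locate the failure.

We first treat the Z-IC with cross gain $a$ and powers $P_1,P_2$. States of every covariance can be fully canceled if and only if $a=0$ or $a^2\ge (1+P_1)^2(1+P_2)/(P_1P_2)$. This threshold lies strictly inside the very strong regime and is attained by nested lattices. In the strong regime, the state-free capacity region survives if and only if one state is a specific multiple of the other. In the strong and weak regimes, we determine exactly which covariances preserve Costa's corner point.

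We then treat the regular IC. Powerful states always cause a loss outside the very strong regime, and cause none if both cross gains are large enough. Finally, for all gains, powers and covariances, the loss is at most an absolute constant.

# Chapter 1. Introduction

Costa showed that an additive Gaussian state known to the transmitter does not reduce the capacity of a Gaussian channel [4]. The same holds for the Gaussian multiple access channel (MAC) and broadcast channel when all transmitters know the state [5]–[7]. This paper asks whether it holds for the interference channel.

## 1.1 Motivation

Neighboring base stations can learn, through the backhaul, the signals of outside interferers that disturb their users. Each station would like to precode against the disturbance at its own user. Precoding, however, changes the codeword that the other receiver must remove.

Sun [1] posed two questions for this setting. When can both states be fully canceled? How does their correlation affect the answer? Settling either question requires outer bounds that depend on the states.

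## 1.2 Related Work

Zhang et al. [8] studied the IC with one common state. Duan, Liang and Shamai [3] allowed the state to be scaled differently at the two receivers. Sun [1] and Sun et al. [2] allowed correlated states. The works [1]–[3] use Gaussian binning and identify parameters for which all or part of the state-free boundary is achieved. To our knowledge, the state-free region is the only outer bound that has been used for this model.

Known losses concern other settings, such as multicast [9] and encoders with partial state knowledge [10], [11]. Ghasemi-Goojani and Behroozi [12] gave lattice schemes and bounds for an IC in which each encoder uses one state. Lattices were also applied to a state-dependent Z channel in [13].

Our schemes build on lattice dirty paper coding [14], lattice interference alignment [15], and layered modulo coding [11]. Our converses use two known devices. One is the linear-estimation bound on the information that an output carries about the state, as in [10]. The other is the Wasserstein continuity argument of Polyanskiy and Wu [16], which was applied to the dirty MAC in [17].

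## 1.3 Contributions and Organization

Chapter 2 treats the Z-IC. Theorem 1 gives the exact threshold for canceling arbitrary states. Theorems 2 and 3 give necessary and sufficient conditions at every finite covariance in the strong regime, and Theorem 2 also covers the weak regime. The main tool is a rigidity property: every capacity-achieving dirty paper code behaves like Costa's code, in that its receiver can recover Costa's auxiliary variable.

Chapter 3 treats the regular IC and proves the constant-gap theorem. Chapter 4 lists what remains open.

# Chapter 2. State-Dependent Z-Interference Channel

We describe the model, state the results regime by regime, and collect the proofs in Section 2.4.

## 2.1 Channel Model

The outputs for one channel use are
$$Y_1=X_1+aX_2+S_1+N_1,\qquad Y_2=bX_1+X_2+S_2+N_2 .$$
The noises are $\mathcal N(0,1)$ and $(S_1,S_2)\sim\mathcal N(0,\mathbf Q)$, all i.i.d. over time. Encoder $k$ maps a uniform message $W_k$ and both state sequences to an input of average power at most $P_k>0$. Receiver $k$ decodes $W_k$. The Z-IC is the case $b=0$.

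Let $\mathcal C(\mathbf Q)$ be the capacity region. The states are *fully canceled* if $\mathcal C(\mathbf Q)=\mathcal C(0)$. By the usual derandomization argument, common randomness does not enlarge the region. It can simulate an additional state, so $\mathcal C(\mathbf Q')\subseteq\mathcal C(\mathbf Q)$ whenever $\mathbf Q'\succeq\mathbf Q$.

Let $Q_1$ be the variance of $S_1$. Write $S_2=cS_1+S_2'$, where $S_2'$ is independent of $S_1$ and has variance $Q_2'$. Logarithms are natural, and
$$C(x)=\tfrac12\log(1+x),\qquad \gamma_k=\frac{P_k}{1+P_k},\qquad P_s=P_1+a^2P_2 .$$

## 2.2 Very Strong Interference Regime

For $b=0$ and $a^2\ge 1+P_1$, the region $\mathcal C(0)$ is the rectangle $R_k\le C(P_k)$. Define
$$a_*^2=\frac{1+P_1}{\gamma_1\gamma_2}=\frac{(1+P_1)^2(1+P_2)}{P_1P_2}.$$

**Theorem 1.** *Let $b=0$ and $a\ne0$. If $a^2\ge a_*^2$, then $(C(P_1),C(P_2))\in\mathcal C(\mathbf Q)$ for every $\mathbf Q$. If $a^2<a_*^2$, there is a $q_0$ such that this pair is not in $\mathcal C(\mathbf Q)$ for any $\mathbf Q\succeq q_0I$.*

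*Proof.* See Section 2.4.3. ∎

For $P_1=P_2=2$, the threshold on $a^2$ is $6.75$, against $3$ without states. Now fix a correlation coefficient other than $\pm1$ and let both state powers grow. The sufficient condition of [1, Sec. 3.2] then fails for every $a$. Theorem 1 shows that the true condition is $a^2\ge a_*^2$, whatever the correlation.

## 2.3 Strong and Weak Interference Regimes

Let $b=0$ and $0<a^2\le1+P_1$. The region $\mathcal C(0)$ contains Costa's corner point
$$\mathsf B=\Big(C(P_1),\ C\big(\tfrac{a^2P_2}{1+P_1}\big)\Big).$$
If $|a|>1$, then $\mathcal C(0)$ is the pentagon $R_k\le C(P_k)$, $R_1+R_2\le C(P_s)$ [18]. Its sum-rate face joins $\mathsf B$ to $\mathsf E=(C(P_s)-C(P_2),\,C(P_2))$.

We recall the achievability result of [1, Sec. 3.3]. Take independent Gaussian inputs and the auxiliary variables
$$X_1+\frac{P_1}{1+P_s}S_1,\qquad V=aX_2+\beta S_1,\qquad\text{where }\beta=\frac{a^2P_2}{1+P_s}.$$
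These give receiver 1 the entire state-free MAC region [5], [6]. Receiver 2 can decode $V$ if $R_2$ is below
$$R^*=I(V;Y_2)-I(V;S_1)=\frac12\log\frac{a^2P_2\,(P_2+c^2Q_1+Q_2'+1)}{(ac-\beta)^2Q_1P_2+(a^2P_2+\beta^2Q_1)(Q_2'+1)} .\tag{1}$$
Hence every point of that MAC region with $R_2\le R^*$ is achievable.

Our first converse holds for every $b$. It says that on the sum-rate face, the innovation $S_2'$ acts as noise, even though both transmitters know it.

**Proposition 1.** *Let $0<a^2\le1+P_1$ and let $b$ be arbitrary. Suppose $(R_1,R_2)\in\mathcal C(\mathbf Q)$ and $R_1+R_2=C(P_s)$. If $|a|\le1$, suppose also that $R_1=C(P_1)$. Then*
$$R_2\le C\Big(\frac{P_2}{1+Q_2'}\Big).$$

*Proof.* See Section 2.4.4. ∎

At the two corners, the scheme above cannot be improved.

**Theorem 2.** *Let $b=0$ and $0<a^2\le1+P_1$. Then $\mathsf B\in\mathcal C(\mathbf Q)$ if and only if $R^*\ge C\big(a^2P_2/(1+P_1)\big)$.*

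**Theorem 3.** *Let $b=0$ and $1<a^2\le1+P_1$. The states are fully canceled if and only if, almost surely,*
$$S_2=\frac{a(1+P_2)}{1+P_1+a^2P_2}\,S_1 .$$

*Proofs.* See Section 2.4.5. ∎

The non-monotone effect of the correlation seen numerically in [1] is therefore, at $\mathsf B$, a property of the channel and not of the scheme. Combining Theorem 1 with Proposition 1 at $\mathsf B$ gives the following classification.

**Corollary 1.** *In the Z-IC, the states are fully canceled for every $\mathbf Q$ if and only if $a=0$ or $a^2\ge a_*^2$.*

## 2.4 Technical Proofs

### 2.4.1 Preliminaries

In the converses the channel is fixed, vectors have length $n$, and $n\to\infty$. We use the following conventions.

- $\alpha\doteq\alpha'$ means $\alpha-\alpha'=o(n)$. The symbols $\dot\le$ and $\dot\ge$ are analogous.
- $A\approx A'$ means $\mathbb E\|A-A'\|^2=o(n)$. We call $A$ *estimable* from $\Omega$ if $A\approx f(\Omega)$ for some $f$.
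- $N^{(t)}$ is a new $\mathcal N(0,tI)$ vector, independent of everything else.
- $\hat A=A+N^{(\epsilon_n)}$. Here $\epsilon_n\to0$ so slowly that the finitely many $o(n)$ bounds proved for each fixed noise variance remain valid.
- $A$ is *$v$-Gaussian given $\Omega$* if $D(P_{A|\Omega}\|\mathcal N(0,vI)\,|\,P_\Omega)=o(n)$.

The last property holds whenever $\mathbb E\|A\|^2\,\dot\le\, nv$ and $h(A|\Omega)\,\dot\ge\,\frac n2\log2\pi ev$. It persists if we add to $\Omega$ any $\Theta$ with $I(A;\Theta|\Omega)=o(n)$.

We use four standard facts.

**(F1)** If $A$ is $v$-Gaussian given $\Omega$, then $A\approx G$ for some $G\sim\mathcal N(0,vI)$ independent of $\Omega$. One can generate $G$ from $(A,\Omega)$ and new randomness. This is Talagrand's inequality [19].

**(F2)** Suppose $A\approx A'$ and, given $\Omega$, each contains an independent white Gaussian summand of fixed variance. Then $h(A|\Omega)\doteq h(A'|\Omega)$. Indeed, both Fisher informations are $O(n)$, and the HWI inequality [20] gives $h(\nu)-h(\mu)\le\sqrt{J(\mu)}\,W_2(\mu,\nu)$, where $J$ is Fisher information and $W_2$ is Wasserstein distance.

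**(F3)** The function $I(A;A+N^{(t)}|\Omega)$ is nondecreasing and concave in $1/t$, with derivative half the minimum mean square error [21]. Suppose its values at $t_1<t_2\le\infty$ differ by $o(n)$. Then its values at any two fixed $t\le t_2$ differ by $o(n)$, and $A$ is estimable from $(A+N^{(t_1)},\Omega)$.

**(F4)** If $A$ is estimable from $\Omega$, then $I(\Theta;\hat A|\Omega)=o(n)$ for any $\Theta$ defined before the noise in $\hat A$. This follows from the Gaussian maximum entropy bound.

**Lemma 1.** *Let $A$ be $v$-Gaussian given $\Omega$, and let $I(\Theta;A|\Omega)$ be finite. If $I(\Theta;A+N^{(t)}|\Omega)\,\dot\ge\, I(\Theta;A|\Omega)$, then $I(\Theta;A|\Omega)=o(n)$.*

*Proof.* Put $\eta=v/(v+t)$. The entropy power inequality (EPI) gives
$$D\big(\mu*\mathcal N(0,tI)\,\|\,\mathcal N(0,(v+t)I)\big)\le\eta\, D\big(\mu\,\|\,\mathcal N(0,vI)\big).$$
Averaging over $\mu=P_{A|\Theta,\Omega}$ yields $I(\Theta;A+N^{(t)}|\Omega)\le\eta I(\Theta;A|\Omega)+o(n)$. Since $\eta<1$, the claim follows. ∎

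### 2.4.2 Rigidity of Dirty Paper Codes

In Lemmas 2 and 3, $S\sim\mathcal N(0,qI)$ with $q>0$, and
$$I(S;\Omega)=o(n),\qquad \mathbb E\|A\|^2\doteq nP,\qquad \mathbb E\langle A,S\rangle=o(n).$$
For a noise level $t>0$, put
$$\gamma=\frac P{P+t},\qquad U=A+\gamma S,\qquad \kappa=\frac{\gamma q}{P+\gamma^2q},\qquad x_0=\frac{Pq}{P+\gamma^2q}.$$
Then $\mathbb E\|S-\kappa\hat U\|^2\doteq nx_0$.

**Lemma 2.** *Let $Y=A+S+Z$, where $Z$ is $t$-Gaussian given $(S,\hat U,\Omega)$ and contains an independent white Gaussian summand of fixed variance. If $I(S;Y,\hat U|\Omega)\,\dot\le\, nC(q/(P+t))$, then $S-\kappa\hat U$ is $x_0$-Gaussian given $(\hat U,\Omega)$.*

*Proof.* Write $h(S|\hat U,\Omega)=\frac n2\log2\pi ex$. By (F1), $Y\approx\hat U+(1-\gamma)S+G$ with $G$ independent of $(S,\hat U,\Omega)$. By (F2) and the conditional EPI,
$$I(S;Y|\hat U,\Omega)\ \dot\ge\ nC\big((1-\gamma)^2x/t\big).$$
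Adding $I(S;\hat U|\Omega)\doteq\frac n2\log(q/x)$ and using the hypothesis gives
$$\frac qx\le1+\frac q{P+t}-\frac{(1-\gamma)^2q}{t}+o(1)=\frac q{x_0}+o(1).\qquad∎$$

**Lemma 3.** *Let $Y=A+S+N^{(t)}$. Suppose that*

1. *$I(S;Y|\Omega)\,\dot\le\, nC(q/(P+t))$;*
2. *for some constant $r$, $I(A;A+N^{(t')}|S,\Omega)\doteq nr$ for all $t'$ near $t$.*

*Then $U$ is estimable from $(Y,\Omega)$, and $S-\kappa\hat U$ is $x_0$-Gaussian given $(\hat U,\Omega)$.*

*Proof.* Rescale so that $t=1$, and call the noise $N$. For $(\lambda,\theta,\mu)$ near $(1,1,1)$, let $Y'=\lambda A+\theta S+\mu N$. We have $h(Y'|\Omega)=h(Y'|S,\Omega)+I(S;Y'|\Omega)$. Condition 2 evaluates the first term, and linear estimation of $S$ bounds the second. Hence $h(Y'|\Omega)\,\dot\ge\, n\ell(\lambda,\theta,\mu)$, where
$$\ell=r+\frac12\log\Big(2\pi e\mu^2\,\frac{\lambda^2P+\theta^2q+\mu^2}{\lambda^2P+\mu^2}\Big).$$
By condition 1, equality holds at $(1,1,1)$ up to $o(n)$.

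Let $p$ be the density of $Y$ given $\Omega$, and let $\xi=-\nabla\log p(Y)=\mathbb E[N|Y,\Omega]$. Since $p$ is a mixture of unit Gaussians, $\nabla^2(-\log p)\preceq I$. Thus, for $B\in\{A,S,N\}$,
$$h(Y+\epsilon B|\Omega)\le\mathbb E[-\log p(Y+\epsilon B)]\le h(Y|\Omega)+\epsilon\,\mathbb E\langle\xi,B\rangle+\tfrac{\epsilon^2}2\mathbb E\|B\|^2 .$$
Let $n\to\infty$, and then let $\epsilon\to0$ from both sides. It follows that $\frac1n\mathbb E\langle\xi,B\rangle$ tends to the corresponding partial derivative of $\ell$. With $\Sigma=1+P+q$, the three derivatives are
$$\frac P\Sigma-\gamma,\qquad \frac q\Sigma,\qquad \frac1\Sigma+\gamma .$$

The vector $\zeta=Y/\Sigma+\gamma(N-A/P)$ has the same three limiting inner products, and $\mathbb E\|\zeta\|^2\doteq n(\gamma+1/\Sigma)$. Since $\zeta$ is a linear combination of $A$, $S$ and $N$, we get $\mathbb E\langle\xi,\zeta\rangle\doteq\mathbb E\|\zeta\|^2$. Also $\mathbb E\|\xi\|^2=\mathbb E\langle\xi,N\rangle\doteq\mathbb E\|\zeta\|^2$. Therefore $\xi\approx\zeta$.

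So $U=(\gamma+1/\Sigma)Y-\zeta$ is estimable from $(Y,\Omega)$. By (F4), $I(S;Y,\hat U|\Omega)\doteq I(S;Y|\Omega)$, and Lemma 2 applies. ∎

**Lemma 4.** *Let $Y=X+S+N$, where $N=N^{(1)}$, $S\sim\mathcal N(0,qI)$ and $\mathbb E\|X\|^2\le nP$. Suppose that $I(S;\Omega)=o(n)$, that $W$ is independent of $(S,\Omega)$, and that $I(W;Y|\Omega)\,\dot\ge\, nC(P)$. Put $\gamma=P/(1+P)$ and $U=X+\gamma S$. Then:*

*(a) $X+N$ is $(1+P)$-Gaussian given $(S,\Omega)$, and $I(X;X+N|W,S,\Omega)=o(n)$.*

*(b) $U$ is estimable from $(Y,W,\Omega)$.*

*(c) If $q>0$, then $Y\approx\lambda\hat U+G$ with $G\sim\mathcal N(0,\sigma^2I)$ independent of $(\hat U,W,\Omega)$. The numbers $\lambda$ and $\sigma^2$ depend only on $(P,q)$, and both tend to $1/\gamma$ as $q\to\infty$.*

*Proof.* Part (a) follows from
$$nC(P)\ \dot\le\ I(W;Y|S,\Omega)=h(X+N|S,\Omega)-h(N)-I(X;X+N|W,S,\Omega).$$
If $q=0$, part (b) follows from (F3), so let $q>0$.

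By (a) and (F1), $\mathbb E\|X\|^2\doteq nP$ and $\mathbb E\langle X,S\rangle=o(n)$. Hence
$$I(S;Y|W,\Omega)\le h(Y|\Omega)-I(W;Y|\Omega)-h(N)\ \dot\le\ nC\big(q/(1+P)\big).$$
Apply Lemma 3 with conditioning $(W,\Omega)$. Its condition 2 holds with $r=0$, by (a) and (F3). This gives (b).

Finally, write $Y=U+(1-\gamma)S+N$ and apply (F1) to $S-\kappa\hat U$. This gives (c), with $\lambda=1+(1-\gamma)\kappa$ and $\sigma^2=1+(1-\gamma)^2x_0$. ∎

### 2.4.3 Proof of Theorem 1

**Achievability.** We use the following result of Ordentlich and Erez [22, Sec. III]. For any $v_1>\dots>v_L>0$, there are lattice chains $L_1\subset\dots\subset L_L$ whose second moments tend to $v_1,\dots,v_L$, with two properties.

- The rate of $L_j/L_i$ tends to $\frac12\log(v_i/v_j)$.
- Nearest-neighbor decoding in $L_i$ succeeds with probability tending to one against any noise of power below $v_i$ that is a linear combination of independent white Gaussian vectors and vectors uniform on Voronoi cells of such lattices.

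Take $\Lambda_k\subset\Lambda_k'$ with second moments $(1-\delta)P_k$ and $\gamma_k$. Since $a^2\gamma_1^2\gamma_2\ge P_1$, we can choose them so that
$$a\gamma_1\Lambda_2\subset a\gamma_1\Lambda_2'\subset\Lambda_1\subset\Lambda_1' .$$
Messages are cosets $u_k\in\Lambda_k'/\Lambda_k$, and $D_k$ are uniform dithers. For a vector $r_k$ known to transmitter $k$ and independent of $D_k$, send
$$X_k=[u_k-\gamma_kr_k-D_k]\bmod\Lambda_k .\tag{2}$$
Then
$$\gamma_k(X_k+r_k+N_k)+D_k\equiv u_k+(\gamma_k-1)X_k+\gamma_kN_k\pmod{\Lambda_k}.\tag{3}$$
The noise in (3) has power below $\gamma_k$, so $u_k$ can be decoded from it.

Choose $r_2=S_2$ and $r_1=S_1-a(\gamma_2S_2+D_2)$. Receiver 2 observes $X_2+r_2+N_2$. Receiver 1 observes $X_1+r_1+N_1$ plus the vector $a(X_2+\gamma_2S_2+D_2)\in a\Lambda_2'$. That vector vanishes after multiplication by $\gamma_1$ and reduction modulo $\Lambda_1$. The rates tend to $C(P_k)$ as $\delta\to0$.

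**Converse.** By monotonicity, it suffices to show that $a^2\ge a_*^2$ if the pair is achievable for every $\mathbf Q$. Take $S_1=\tilde S+a\gamma_2S_2$, where $\tilde S$ and $S_2$ are independent with variances $q_1$ and $q_2$. With $T=X_2+\gamma_2S_2$,
$$Y_1=X_1+\tilde S+aT+N_1 .$$

*Step 1: user 2.* Apply Lemma 4 to user 2 twice, with $\Omega$ empty and with $\Omega=\tilde S$. Put $\Omega_2=(W_2,Y_2)$. We obtain three facts.

- $X_2+N_2$ is $(1+P_2)$-Gaussian given $(S_2,\tilde S)$.
- $T\approx\bar T$ for a function $\bar T$ of $\Omega_2$.
- $I(\tilde S;\Omega_2)\le I(X_2;X_2+N_2|W_2,S_2)=o(n)$.

Part (c), with (F1) and (F2), also gives
$$h(\lambda_2T+N^{(\sigma_2^2)}|\tilde S)\doteq h(Y_2|\tilde S)\ \dot\ge\ \tfrac n2\log2\pi eq_2 .\tag{4}$$

*Step 2: user 1.* By (F2), and because $W_1$ is independent of $\Omega_2$,
$$nC(P_1)\ \dot\le\ I(W_1;X_1+\tilde S+a\bar T+N_1)\le I(W_1;X_1+\tilde S+N_1|\Omega_2).$$
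So Lemma 4 applies to user 1, with state $\tilde S$ and $\Omega=\Omega_2$. Let $U=X_1+\gamma_1\tilde S$. Part (c) gives $Y_1\approx\lambda_1\hat U+a\bar T+G$, with $G$ independent of $(\hat U,\bar T,W_1)$. Hence
$$h(Y_1|W_1)\doteq h(\lambda_1U+aT+N^{(\sigma_1^2)}|W_1).\tag{5}$$

*Step 3: $X_1$ is essentially determined by $\Omega_0=(W_1,\tilde S)$.* Let $\Theta=X_1+N^{(1)}$. Then
$$I(\Theta;S_2|\Omega_0)=I(\Theta;X_1|\Omega_0)\doteq I(\Theta;\Omega_2|\Omega_0)\doteq I(\Theta;Y_2|\Omega_0)\doteq I(\Theta;S_2+N^{(1+P_2)}|\Omega_0).$$
The first step holds because $X_1$ is a function of $(\Omega_0,S_2)$. The second is Lemma 4(a) for user 1, and the third is Fano's inequality for $W_2$. The last uses Step 1, (F1) and (F2), since $X_2+N_2$ is independent of $(W_1,\Theta)$ given the states.

Lemma 1 now gives $I(\Theta;X_1|\Omega_0)=o(n)$. By (F3), $U$ is estimable from $(\Theta,\Omega_0)$. Conditioning in (5) therefore yields
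$$h(Y_1|W_1)\ \dot\ge\ h(aT+N^{(\sigma_1^2)}|\Theta,\Omega_0)\ \dot\ge\ h(aT+N^{(\sigma_1^2)}|\tilde S).$$

*Step 4: comparison.* The entropy $h(T+N^{(t)}|\tilde S)$ increases with $t$, while $h(T+N^{(t)}|\tilde S)-\frac n2\log t$ decreases. Thus (4) implies
$$h(Y_1|W_1)\ \dot\ge\ \frac n2\log\Big(2\pi eq_2\min\Big\{\frac{a^2}{\lambda_2^2},\frac{\sigma_1^2}{\sigma_2^2}\Big\}\Big).$$
On the other hand, for a constant $K$ that does not depend on $q_2$,
$$h(Y_1|W_1)\ \dot\le\ h(Y_1)-nC(P_1)\le\frac n2\log\frac{2\pi e(|a|\gamma_2\sqrt{q_2}+K)^2}{1+P_1}.$$
Let $q_2\to\infty$ and then $q_1\to\infty$. We obtain
$$\frac{a^2\gamma_2^2}{1+P_1}\ge\min\{a^2\gamma_2^2,\ \gamma_2/\gamma_1\}.$$
Since $a\ne0$, this is $a^2\ge a_*^2$. ∎

### 2.4.4 Proof of Proposition 1

Take codes with vanishing error whose rates tend to $(R_1,R_2)$. Write $S=(S_1,S_2)$, $A=X_1+aX_2$, and $F(t)=I(X_2;X_2+N^{(t)}|S)$.

*Step 1: $X_2$ is decodable with a margin.* We have $F(t)\le H(W_2)$, and $F(1)\,\dot\ge\, nR_2$ by Fano's inequality. So $F(t)\doteq nR_2$ for $t\le1$.

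If $R_1=C(P_1)$, then $X_1+N_1$ is $(1+P_1)$-Gaussian given $(S,W_2)$. By (F1) and (F2),
$$nC(P_1)\ \dot\le\ I(W_1;Y_1|S)\doteq nC(P_1)+F\big((1+P_1)/a^2\big)-F(1/a^2).$$
By (F3), $F$ is then constant up to $o(n)$ for $t\le(1+P_1)/a^2$, a range that includes $t=1$. Under either hypothesis of the proposition, there is therefore a $t_0>1/a^2$ with
$$F(t)\doteq nR_2\quad\text{for all }t\le t_0.\tag{6}$$

*Step 2: consequences of the sum rate.* By (6), $I(W_2;Y_1|W_1,S)\doteq nR_2$. Hence
$$nC(P_s)\ \dot\le\ I(W_1,W_2;Y_1|S)=h(A+N_1|S)-h(N_1).$$
The inputs are independent given $S$, so this forces
$$\mathbb E[X_k|S]\approx0,\qquad\mathbb E\|X_k\|^2\doteq nP_k,\qquad\mathbb E\|A\|^2\doteq nP_s.\tag{7}$$
Also,
$$nC(P_s)\ \dot\le\ I(W_1;Y_1|S_1)+I(W_2;Y_1|W_1,S)=h(A+N_1|S_1)-h(N_1)-I(S_2';Y_1|W_1,S_1).$$
With (7), this gives $I(S_2';Y_1|W_1,S_1)=o(n)$.

*Step 3: removing $X_1$.* Let $Y^{(0)}=Y_1-S_1$. Generate $Y^{(1)},\dots,Y^{(m)}$ in the same way, with the same $(W_1,S)$ and independent copies of $(W_2,N_1)$. These vectors are i.i.d. given $(W_1,S)$, so
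$$I(S_2';Y^{(0)},\dots,Y^{(m)}|W_1,S_1)\le(m+1)\,I(S_2';Y_1|W_1,S_1).$$
Let $m\to\infty$ slowly enough that the right side is $o(n)$. Put $\Theta=\frac1m\sum_{i=1}^mY^{(i)}$ and $\Omega=(W_1,S_1,\Theta)$.

By (7), $\Theta\approx X_1$. So (F2) gives $I(S_2';\Omega,aX_2+N_1)=o(n)$. Since $X_2$ is independent of $(W_1,\Theta)$ given $S$,
$$I(X_2;X_2+N^{(t)}|\Omega)=F(t)+I(S_2';X_2+N^{(t)}|\Omega).$$
The left side is thus $nR_2+o(n)$ for $t\in[1/a^2,t_0]$. By (F3), the same holds for every smaller $t$. Hence
$$I(S_2';\Omega,X_2+N^{(t)})=o(n)\quad\text{for every }t>0.\tag{8}$$

*Step 4: receiver 2.* Assume $Q_2'>0$, since otherwise the claim is trivial. Split $N_2=N'+N''$ into independent parts of variance $1/2$, and let $\tilde X=X_2+N'$. Then $Y_2-b\Theta-cS_1\approx\tilde X+S_2'+N''$, and $W_2$ is independent of $\Omega$. Therefore
$$nR_2\ \dot\le\ I(W_2;\tilde X+S_2'+N''|\Omega)\le I(W_2;\tilde X,S_2'+N''|\Omega)\le I(W_2;\tilde X,S_2'|\Omega)\ \dot\le\ nR_2.$$
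By (8) and Lemma 1, $S_2'$ is $Q_2'$-Gaussian given $(W_2,\tilde X,\Omega)$. By (F1) and (F2), we may replace it in the first mutual information by independent Gaussian noise. This gives
$$nR_2\ \dot\le\ I(X_2;X_2+N^{(1+Q_2')}|\Omega)\le nC\big(P_2/(1+Q_2')\big).\qquad∎$$

### 2.4.5 Proofs of Theorems 2 and 3

Achievability follows from (1). Under the condition of Theorem 3, we have $R^*=C(P_2)$. If $Q_1=0$, both converses follow from Proposition 1, so let $Q_1>0$. We keep $A$ and $F$ from Section 2.4.4, and put $p=a^2P_2$ and $V=aX_2+\beta S_1$.

**Lemma 5.** *If the codes achieve $\mathsf B$, or if $|a|>1$ and they achieve $\mathsf E$, then*
$$I(S_1;Y_1,\hat V|S_2')\ \dot\le\ nC\big(Q_1/(1+P_s)\big).$$

*Proof.* Let $\Omega=(W_1,S_2')$, $\gamma=P_s/(1+P_s)$ and $U=A+\gamma S_1$.

*Step 1: the sum of the inputs is a dirty paper code.* By (6) and (7),
$$I(S_1;Y_1|\Omega)\le h(Y_1|W_1)-h(N_1)-F(1/a^2)\ \dot\le\ nC\big(Q_1/(1+P_s)\big).\tag{9}$$
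Lemma 3 applies with $r=R_2$, again by (6). So $U$ is estimable from $(Y_1,\Omega)$, and $\Delta=S_1-\kappa\hat U$ is $x_0$-Gaussian given $(\hat U,\Omega)$.

*Step 2: so is $X_1$ alone.* Let $t=1+P_1$ and $N=N^{(t)}$. We claim that $aX_2+N$ is $(p+t)$-Gaussian given $(S_1,\Omega)$. At $\mathsf B$, this follows from $F(t/a^2)\doteq nC(p/t)$. At $\mathsf E$, it follows from $F(1)\doteq nC(P_2)$ and $t\ge a^2$.

Put $\mu=t\kappa/x_0=t\gamma/P_s$ and $\theta=\gamma+\mu$, and define
$$Y^*=\hat U+\mu S_1+N=(1+\mu\kappa)\hat U+\mu\Delta+N .$$
Given $(\hat U,\Omega)$, the pair $(\Delta,N)$ is within divergence $o(n)$ of an independent Gaussian pair. Under that law, $\Delta-\kappa N$ and $\mu\Delta+N$ are independent, because $\mu x_0=\kappa t$. So
$$\Delta-\kappa N=(1+\mu\kappa)S_1-\kappa Y^*$$
is $(x_0+\kappa^2t)$-Gaussian given $(Y^*,\Omega)$. It follows that
$$I(S_1;Y^*|\Omega)\ \dot\le\ \frac n2\log\frac{Q_1(1+\mu\kappa)^2}{x_0+\kappa^2t}=nC\Big(\frac{\theta^2Q_1}{P_s+t}\Big).$$

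By (F1), $Y^*\approx Y^\circ=X_1+\theta S_1+G$, where $G\sim\mathcal N(0,(p+t)I)$ is independent of $(S_1,\Omega)$. By (F2), the last bound also holds for $Y^\circ$. Apply Lemma 3 to $Y^\circ$ with state $\theta S_1$. Here $r=0$, since $X_1$ is a function of $(S_1,\Omega)$. We find that
$$U_1=X_1+\frac{P_1\theta}{P_s+t}S_1=X_1+(\gamma-\beta)S_1=U-V$$
is estimable from $(Y^\circ,\Omega)$.

*Step 3: $\hat U_1$ adds nothing to $\hat U$.* By (F4) and (F2),
$$I(\hat U_1;\hat U,\Delta|\Omega)=I(\hat U_1;S_1|\Omega)\doteq I(\hat U_1;Y^\circ|\Omega)\doteq I(\hat U_1;Y^*|\Omega)\le I(\hat U_1;\hat U,\mu\Delta+N|\Omega).$$
Lemma 1 gives $I(\hat U_1;S_1|\hat U,\Omega)=o(n)$. Given $(S_1,\Omega)$, the vector $\hat U_1$ is independent of $(Y_1,\hat U)$. Together with Step 1 and (F4), this yields
$$I(S_1;Y_1,\hat U,\hat U_1|\Omega)\doteq I(S_1;Y_1|\Omega).$$
Take $\hat V=\hat U-\hat U_1$, apply (9), and drop $W_1$, which is independent of the states. ∎

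**Converse of Theorem 2.** Apply Lemma 2 with input $aX_2$, noise $Z=X_1+N_1$ of level $1+P_1$, and conditioning $S_2'$. Lemma 5 supplies the hypothesis. Write $\kappa_2,x_2$ for the resulting constants. Then $\Delta_2=S_1-\kappa_2\hat V$ is $x_2$-Gaussian given $(\hat V,S_2')$. By (8), $S_2'$ is $Q_2'$-Gaussian given $\hat V$. Therefore
$$aY_2\approx\lambda\hat V+\Xi+aN_2,\qquad\lambda=1+(ac-\beta)\kappa_2,\qquad\Xi=(ac-\beta)\Delta_2+aS_2',$$
and $\Xi$ is $w$-Gaussian given $\hat V$, where $w=(ac-\beta)^2x_2+a^2Q_2'$.

Next,
$$nR_2\ \dot\le\ I(W_2;\hat V,\Xi+aN_2)\le I(W_2;\hat V,\Xi)\ \dot\le\ nR_2 .$$
Lemma 1 gives $I(W_2;\Xi|\hat V)=o(n)$; this is trivial if $w=0$. Hence $H(W_2|\hat V)=o(n)$. So $\Xi$ and $\Delta_2$ keep their Gaussian property given $(\hat V,W_2)$.

Let $B_\tau=\sqrt\tau\,\hat V+N^{(1)}$, and put
$$v=p+\beta^2Q_1,\qquad\tau_1=\kappa_2^2/x_2,\qquad\tau_2=\lambda^2/(w+a^2).$$
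By (F1) and (F2), $I(W_2;B_{\tau_2})\doteq nR_2$. Since $S_1$ is independent of $W_2$, the same facts give
$$h(B_{\tau_1}|W_2)\doteq\tfrac n2\log2\pi e(Q_1/x_2)=\tfrac n2\log2\pi e(1+\tau_1v).$$
Both $h(B_\tau|W_2)$ and $I(W_2;B_\tau)$ increase with $\tau$, and $h(B_\tau)\,\dot\le\,\frac n2\log2\pi e(1+\tau v)$. Thus
$$R_2\le[\,C(\tau_2v)-C(\tau_1v)\,]^+ .$$
The two terms are $I(V;Y_2)$ and $I(V;S_1)$ for the Gaussian variables in (1). Since $R_2>0$, we conclude that $R_2\le R^*$. ∎

**Converse of Theorem 3.** Suppose $\mathsf E$ is achievable. Proposition 1 gives $Q_2'=0$. Lemma 5 then gives $I(S_1;\hat V|W_2)\le I(S_1;\hat V)+H(W_2)=O(n)$.

By Lemma 4(b) for user 2, $T=X_2+\gamma_2cS_1$ is estimable from $(Y_2,W_2)$. So by (F4),
$$I(S_1;\hat T|W_2)\ \dot\le\ I(S_1;Y_2|W_2)=O(n).$$
Given $(S_1,W_2)$, the vectors $\hat V$ and $\hat T$ are independent. Hence $I(S_1;\hat V-a\hat T)=O(n)$.

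But $\hat V-a\hat T$ equals $(\beta-a\gamma_2c)S_1$ plus independent Gaussian noise of vanishing variance. Therefore $\beta=a\gamma_2c$, that is, $c=a(1+P_2)/(1+P_s)$. ∎

# Chapter 3. State-Dependent Regular Interference Channel

We now allow $b\ne0$. We give conditions for full cancellation and for a strict loss, and then bound the loss uniformly.

## 3.1 Very Strong Interference Regime

With two cross links, each transmitter can help the other receiver remove its state. A factor of three over the Z-IC threshold is enough.

**Theorem 4.** *If $a^2\gamma_1\gamma_2\ge3(1+P_1)$ and $b^2\gamma_1\gamma_2\ge3(1+P_2)$, then $(C(P_1),C(P_2))\in\mathcal C(\mathbf Q)$ for every $\mathbf Q$.*

*Proof.* See Section 3.4.1. ∎

## 3.2 Strong, Mixed and Weak Interference Regimes

**Theorem 5.** *Suppose $0<a^2\le1+P_1$ or $0<b^2\le1+P_2$. After possibly exchanging the users, $\mathsf B\in\mathcal C(0)$, while $\mathsf B\notin\mathcal C(\mathbf Q)$ whenever*
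$$a^2(1+Q_2')>1+P_1 .$$
*If also $|a|>1$, the sum capacity is then strictly smaller than without states.*

*Proof.* If some cross gain has magnitude in $(0,1]$, call it $a$. Otherwise, among the interfered receivers, let receiver 1 have the smaller total received signal power. In both cases $0<a^2\le1+P_1$.

Without states, receiver 1 decodes both messages at $\mathsf B$. If $|b|\le1$, receiver 2 treats interference as noise, which works because $a^2(1+b^2P_1)\le1+P_1$. If $|b|>1$, it decodes both messages, which works because $P_s\le b^2P_1+P_2$.

Proposition 1 excludes $\mathsf B$ under the displayed condition. If $|a|>1$, the state-free sum capacity is $C(P_s)$. Every point attaining it has $R_2\ge C(a^2P_2/(1+P_1))$, so Proposition 1 excludes all of them. Since $\mathcal C(\mathbf Q)$ is compact, the loss is strict. ∎

## 3.3 Approximate Capacity Region

**Theorem 6.** *There is an absolute constant $g$ with the following property. For all $a,b,P_1,P_2$ and $\mathbf Q$, if $(R_1,R_2)\in\mathcal C(0)$, then $\big((R_1-g)^+,(R_2-g)^+\big)\in\mathcal C(\mathbf Q)$.*

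*Proof.* See Section 3.4.2. ∎

Together with the one-bit theorem of Etkin, Tse and Wang [23], this determines $\mathcal C(\mathbf Q)$ to within a constant for all parameters. In particular, neither the state powers nor their correlation affects the generalized degrees of freedom. Theorem 5 shows that $g$ cannot be zero.

## 3.4 Technical Proofs

### 3.4.1 Proof of Theorem 4

Take pairs $\Lambda_k\subset\Lambda_k'$ with the second moments used in Section 2.4.3, with no nesting between the users. With further independent dithers $D_k'$, put
$$\tilde S_1=[S_1+D_1']\bmod a\Lambda_2',\qquad\tilde S_2=[S_2+D_2']\bmod b\Lambda_1' .$$
These vectors are independent and uniform on their cells, with limiting powers $a^2\gamma_2$ and $b^2\gamma_1$.

Let $s=ab\gamma_1\gamma_2$, so that $|s|\ge3$. Both transmitters solve
$$r_1=\tilde S_1-a\gamma_2r_2,\qquad r_2=\tilde S_2-b\gamma_1r_1,$$
and send (2). Since $X_2+\gamma_2r_2+D_2\in\Lambda_2'$,
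$$Y_1+aD_2+D_1'\equiv X_1+r_1+N_1\pmod{a\Lambda_2'} .$$

Let $\alpha=a^2\gamma_1\gamma_2$, and note that $\alpha\le s^2/3$. We have $r_1=(\tilde S_1-a\gamma_2\tilde S_2)/(1-s)$. So $\gamma_1$ times the limiting power of $X_1+r_1+N_1$ is at most
$$P_1+\frac{\alpha+s^2}{(1-s)^2}\le P_1+\frac43\cdot\frac94=P_1+3<\alpha .$$
That power is thus below $a^2\gamma_2$. Receiver 1 can therefore decode the point of $a\Lambda_2'$, subtract it, and apply (3). The argument for receiver 2 is symmetric. ∎

### 3.4.2 Proof of Theorem 6

Here $O(\cdot)$ hides absolute constants only. Dividing both powers by $K\ge1$ lowers each state-free rate $I(X_k;Y_k)/n$ by at most $\frac12\log K$. So it suffices to give schemes that exceed the power constraints by a factor $O(1)$.

The case $a=b=0$ is Costa's theorem. Otherwise, exchange the users if needed, scale the inputs to unit power, and rescale the outputs so that
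$$Y_k=X_2+\rho_kX_1+S_k+\sigma_kN_k,\qquad|\rho_1\rho_2|\le1 .$$
This is possible because exchanging the users inverts $\rho_1\rho_2$. Let $\rho=\max_k|\rho_k|>0$.

By Fano's inequality, it suffices to consider rates $R_k=I(x_k;\bar Y_k)/n$. Here $x_1,x_2$ are independent $n$-vectors of at most unit power, and $\bar Y_k=x_2+\rho_kx_1+\sigma_kN_k$. Each scheme below creates a memoryless channel, on which we use random coding.

We repeatedly use the following consequence of the maximum entropy bound.

**(R)** If $\mathbb E\|B\|^2\le nK^2\ell^2$, then rounding $B/\ell$ to the nearest integer vector gives entropy at most $n(\log^+K+O(1))$. Reducing $B$ modulo $\ell$ loses at most this much entropy or mutual information.

**Case 1: $|\rho_1-\rho_2|\ge\rho/2$.** Let $\ell_k=\max\{|\rho_k|,\min(1,\rho)\}$, so that $\ell_k\le\rho$. At each time, choose $|e_k|\le\ell_k/2$ such that $S_k+e_k=\ell_kJ_k$ with $J_k$ an integer. Solve
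$$\tau_2+\rho_k\tau_1=e_k,\qquad k=1,2.$$
Then $|\tau_1|\le2$. Using an index with $|\rho_k|\le1$ shows that $|\tau_2|\le3$. When transmitter $k$ adds $\tau_k$ to its input, the states become the known multiples $\ell_kJ_k$.

*Suppose $\rho\ge1$.* Send $x_k+\tau_k$. Receiver $k$ obtains $\bar Y_k\bmod\ell_k$, where $\ell_k=\max(1,|\rho_k|)$. If $\sigma_k>\ell_k$, then $R_k=O(1)$. Otherwise the loss is $O(1)$ by (R).

*Suppose $\rho<1$,* so that $\ell_1=\ell_2=\rho$. Write $x_2=\rho j+x_2'$, where $j$ is the nearest integer vector to $x_2/\rho$. Treat $j$ as common randomness, and draw $x_2'$ from its conditional law. Let $M=\lceil1/\rho\rceil$, and let $w$ be a new information vector, uniform on $\mathbb Z_M^n$. Send
$$X_1=x_1+\tau_1,\qquad X_2=x_2'+\tau_2+\rho\,[(w-J_2)\bmod M].$$
Put $B_k=x_2'+\rho_kx_1+\sigma_kN_k$.

Receiver 1 obtains $B_1\bmod\rho$. If $\sigma_1>\rho$, then $R_1=O(1)$. Otherwise, by (R),
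$$I(x_1;B_1\bmod\rho\,|\,j)\ge I(x_1;\bar Y_1|j)-O(n)\ge nR_1-O(n).$$

Receiver 2 obtains $(\rho w+B_2)\bmod\rho M$. Given $j$, its information about $(w,x_2')$ is at least
$$n\log M+h(B_2\bmod\rho\,|\,j)-h(\rho_2x_1+\sigma_2N_2).$$
Since $nR_2=h(\bar Y_2)-h(\rho_2x_1+\sigma_2N_2)$, it remains to check that
$$h(\bar Y_2)\le n\log M+h(B_2\bmod\rho\,|\,j)+O(n).$$

- If $\sigma_2\le\rho$, this follows from $h(\bar Y_2)\le H(j)+h(B_2|j)$ and (R).
- If $\rho<\sigma_2\le1$, it follows from $h(\bar Y_2)\le O(n)$ and $h(B_2\bmod\rho\,|\,j)\ge h(\rho N_2\bmod\rho)\ge n\log\rho-O(n)$.
- If $\sigma_2>1$, then $R_2=O(1)$ and there is nothing to prove.

**Case 2: $|\rho_1-\rho_2|<\rho/2$.** Now $\rho/2<|\rho_k|\le\rho<\sqrt2$. Let $\mathcal I_1=[\sigma_1,\min(1,\rho)]$ and $\mathcal I_2=[\sigma_2,1]$, possibly empty. Let $|\cdot|$ denote length on the logarithmic scale. Then
$$R_k\le|\mathcal I_k|+O(1),\qquad R_1+R_2\le|\mathcal I_1\cup\mathcal I_2|+O(1).\tag{10}$$
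The sum bound needs proof only when the intervals meet. In that case, let $k$ be the receiver with the smaller $\sigma_k$. Given $x_k$, it sees the other input with at least a quarter of the signal-to-noise ratio at that input's own receiver. Hence
$$R_1+R_2\le I(x_1,x_2;\bar Y_k)/n+O(1)\le\log(1/\sigma_k)+O(1).$$

At each corner of (10), one user takes its whole interval and the other takes the remainder of its own. This produces at most three layers $[u_i,v_i]$, numbered upward, with alternating owners and $v_i\le u_{i+1}$. By time sharing, it suffices to send $\log(v_i/u_i)-O(1)$ nats on each layer.

Layer $i$ uses $M_i=\lceil v_i/u_i\rceil$ equally spaced points. Their spacing is $d_i$ at the owner's receiver, and within a factor of two of $d_i$ at the other receiver. Take $d_1=u_1$. Take $d_{i+1}\ge u_{i+1}$ minimal such that the spacing of layer $i+1$, at the receiver of layer $i$, is a multiple of $d_iM_i$. By induction $d_i=O(u_i)$, so all input amplitudes are $O(1)$.

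Let $S'$ be the state at the owner's receiver, plus the contribution of the owner's higher layer if there is one. To send a uniform symbol $w_i\in\mathbb Z_{M_i}$, the owner uses the point with index $(w_i-\operatorname{round}(S'/d_i))\bmod M_i$.

Modulo $d_iM_i$, the other user's higher layer disappears. The receiver sees $d_iw_i$ plus rounding error, lower layers and noise, whose total root mean square is $O(d_i)$. By (R), the equivocation of $w_i$ is $O(1)$. So the layer supports the rate $\log M_i-O(1)$. ∎

# Chapter 4. Conclusions and Future Work

## 4.1 Summary

Known states are not free in the Gaussian interference channel, but they cost at most a constant. For the Z-IC, we found the exact cross gain above which all states can be canceled. We also showed that the sufficient conditions of [1] are necessary at Costa's corner point and for full cancellation in the strong regime.

## 4.2 Future Work

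Three questions remain open.

1. For the Z-IC with $1+P_1<a^2<a_*^2$, we do not characterize the finite covariances that can be canceled. The condition of [1, Sec. 3.2] is sufficient, and Theorem 1 excludes large covariances.
2. For the regular IC, we do not know the exact boundary between Theorems 4 and 5.
3. We have not optimized the constant in Theorem 6, and the exact capacity region is unknown whenever there is a loss.
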